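\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ibl}{I_{\mathrm{bl}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Eulerian motivic multiple zeta values with few blocks]
{The $\zeta(\{\,\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)$ are the only Eulerian motivic multiple zeta values with few blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

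\begin{abstract}
Charlton's symmetric insertion theorem shows that the multiple zeta values in the title are Eulerian, that is, rational multiples of powers of $\pi$. Hirose and Sato evaluated them using their block shuffle identities. We prove converse results for motivic multiple zeta values. Among all those with $d$ alternating blocks and weight at least $16d^3$, no others are Eulerian. In large weight, a linear combination of insertions of fixed blocks of 2's into $\zeta(1,3,\ldots,1,3)$ is Eulerian only if the block shuffle identities force it to be. In odd depth $d$ and weight at least $24d^3$, the only Eulerian values are the $\zeta(2k,\ldots,2k)$.
\end{abstract}

\maketitle

\section{Introduction}

Borwein, Bradley and Broadhurst found numerically, in Equation 18 of \cite{BBB}, that
\begin{equation}\label{eqn:BBB}
\zeta(\{\,\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)=\frac{1}{2n+1}\,\frac{\pi^{\wt}}{(\wt+1)!}\,.
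\end{equation}
Here $\zeta(k_1,\ldots,k_d)=\sum_{0<n_1<\cdots<n_d}n_1^{-k_1}\cdots n_d^{-k_d}$, with $k_d\geq2$, is a multiple zeta value (MZV) of depth $d$ and weight $\wt=k_1+\cdots+k_d$, and $\{\cdots\}^n$ denotes $n$ repetitions. The left hand side of \eqref{eqn:BBB} is the case $a_0=\cdots=a_{2n}=m$ of
\[
Z(a_0,\ldots,a_{2n})\coloneqq\zeta(\{2\}^{a_0},1,\{2\}^{a_1},3,\ldots,1,\{2\}^{a_{2n-1}},3,\{2\}^{a_{2n}})\,.
\]
We write $\zeta^\mot$ and $Z^\mot$ for the motivic versions in the sense of Brown \cite{Brown}. A combination of motivic MZVs is called \emph{Eulerian} if it is a rational multiple of a power of $\zeta^\mot(2)$. Its real value then lies in $\pi^\wt\Q$.

The cyclic insertion conjecture of \cite{BBBL} extends \eqref{eqn:BBB}: the sum of $Z(a_0,\ldots,a_{2n})$ over all cyclic shifts of the $a_i$ should be $\pi^\wt/(\wt+1)!$. Bowman and Bradley \cite{BB} proved an averaged form of it, and Charlton obtained the following.

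\begin{Thm}[Symmetric Insertion, {\cite[Section 3]{Ch15}}]\label{thm:symins}
For all $a_0,\ldots,a_{2n}\geq0$, the sum $\sum_{\sigma\in S_{2n+1}}Z^\mot(a_{\sigma(0)},\ldots,a_{\sigma(2n)})$ is Eulerian. In particular $Z^\mot(m,\ldots,m)$ is Eulerian.
\end{Thm}

Later work uses Charlton's alternating block decomposition \cite{Ch21}. Take the binary sequence $0\,\epsilon_1\cdots\epsilon_N\,1$ of a motivic iterated integral $I^\mot(0;\epsilon_1,\ldots,\epsilon_N;1)$, and cut it between every two equal neighbours. If the pieces, called \emph{blocks}, have lengths $\ell_1,\ldots,\ell_d$, we denote the integral by $\Ibl(x_{\ell_1}\cdots x_{\ell_d})$, where the $x_\ell$ are non-commuting letters. For instance $\zeta^\mot(4)$ has the sequence $010\mid0\mid01$ and equals $-\Ibl(x_3x_1x_2)$, while
\begin{equation}\label{eqn:Zblock}
Z^\mot(a_0,\ldots,a_{2n})=(-1)^{\wt/2}\,\Ibl(x_{2a_0+2}\cdots x_{2a_{2n}+2})\,.
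\end{equation}
The words which arise are those with $\sum(\ell_i-1)$ odd. We call them \emph{block words}, of weight $N=\sum\ell_i-2$, and extend $\Ibl$ linearly to their span.

The \emph{block shuffle product} of Hirose and Sato is the commutative bilinear product given on words by $u\diamond1=1\diamond u=u$ and
\begin{equation}\label{eqn:diamond}
x_au\diamond x_bv=x_a(u\diamond x_bv)+x_b(x_au\diamond v)-\rho_{a+b}(u\diamond v)\,,
\end{equation}
where $\rho_k(x_\ell w)=x_{\ell+k}w$ and $\rho_k(1)=0$. Let $\mathcal S$ be the span of all $u\diamond v$ such that $u$ and $v$ are non-empty words in $x_2,x_3,\ldots$ and $uv$ is a block word.

\begin{Thm}[Hirose--Sato, {\cite[Theorem 9]{HS}}]\label{thm:HS}
The map $\Ibl$ vanishes on $\mathcal S$.
\end{Thm}

From this they deduce the cyclic insertion conjecture, and with it \eqref{eqn:BBB}. What remains is the opposite direction: are there any other such evaluations? The introduction of \cite{HS} gives the expected answer for single MZVs, and reports that it has been checked up to weight 22. In motivic form it reads as follows.

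\begin{Conj}\label{conj:class}
The only Eulerian motivic MZVs are $\zeta^\mot(\{2m+2\}^n)$, their duals $\zeta^\mot(\{\{1\}^{2m},2\}^n)$, and $Z^\mot(m,\ldots,m)$.
\end{Conj}

Our main result proves this whenever the number of blocks is at most $(\wt/16)^{1/3}$. No assumption is made on the shape of the index.

\begin{Thm}[Few Blocks]\label{thm:blocks}
Suppose that $\zeta^\mot(\mathbf k)$ has $d$ blocks, and that one of them has length at least $16d^2$; the latter is automatic if $\wt\geq16d^3$. Then $\zeta^\mot(\mathbf k)$ is Eulerian if and only if
\[
\mathbf k=(\{\,\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)\quad\text{for some $m,n\geq0$.}
\]
\end{Thm}

In particular, once some $a_i$ is at least $8(2n+1)^2$, the value $Z^\mot(a_0,\ldots,a_{2n})$ is Eulerian exactly when all the $a_i$ are equal. We also determine, in large weight, every linear combination which can take the place of the symmetric sum in Theorem~\ref{thm:symins}.

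\begin{Thm}[Optimal Insertion]\label{thm:optimal}
Let $a_0,\ldots,a_{2n}\geq0$ be such that $\wt=4n+2\sum a_i$ is at least $8(2n+1)^216^n$, and let $c_\sigma\in\Q$ for $\sigma\in S_{2n+1}$. Then $\sum_\sigma c_\sigma Z^\mot(a_{\sigma(0)},\ldots,a_{\sigma(2n)})$ is Eulerian if and only if
\[
\sum_{\sigma}c_\sigma\,x_{2a_{\sigma(0)}+2}\cdots x_{2a_{\sigma(2n)}+2}\in\mathcal S+\Q\,x_{\wt+2}\,.
\]
In that case
\[
\sum_\sigma c_\sigma Z(a_{\sigma(0)},\ldots,a_{\sigma(2n)})=\frac{\sum_\sigma c_\sigma}{2n+1}\,\frac{\pi^\wt}{(\wt+1)!}\,.
\]
\end{Thm}

The method also works with depth in place of the number of blocks. It then singles out the first family in Conjecture~\ref{conj:class}, and by duality the second.

\begin{Thm}[Small Depth]\label{thm:depth}
Suppose that $\zeta^\mot(k_1,\ldots,k_d)$ is Eulerian and that $\max k_i\geq24d^2$; the latter is automatic if $\wt\geq24d^3$. If $d$ is odd, then $k_1=\cdots=k_d$ is even. If $d$ is even, then $(k_1,\ldots,k_d)$ is a palindrome.
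\end{Thm}

The closest earlier converse that we know of is also in \cite{HS}. There Brown's basis theorem is used to show that block shuffles give all relations among block words in $x_2,x_3,\ldots$ with exactly one even block. For $n\geq1$ the words in \eqref{eqn:Zblock} lie outside this class. Our starting point is the top-degree part of the coaction for the block filtration, which was computed by Keilthy \cite{Kei}. We rewrite it in terms of translations of polynomials, and isolate the largest translation.

We do not prove Conjecture~\ref{conj:class} in full. For each number of blocks, and for each odd depth, finitely many indices are left undecided, and in even depth the palindromes are left as well. Proposition~\ref{prop:positive} settles further values $Z^\mot(a_0,\ldots,a_{2n})$ with no size hypothesis. Our negative statements concern motivic MZVs. They carry over to real MZVs if the period map is injective, as is conjectured; we claim no unconditional irrationality result.

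\section{Motivic Multiple Zeta Values}

We collect what we need from \cite{Brown}, using the signs of \cite{Ch15,Ch21}. The motivic iterated integrals $I^\mot(\epsilon_0;\epsilon_1,\ldots,\epsilon_N;\epsilon_{N+1})$, with $\epsilon_i\in\{0,1\}$, span a $\Q$-algebra $\mathcal H$ graded by the weight $N$, and
\[
\zeta^\mot(k_1,\ldots,k_d)=(-1)^dI^\mot(0;10^{k_1-1}\cdots10^{k_d-1};1)\,.
\]
The period map $\per\colon\mathcal H\to\R$ sends this element to $\zeta(k_1,\ldots,k_d)>0$. So motivic MZVs are non-zero, and Eulerian ones have even weight. The integrals have these properties:
\begin{itemize}
\item they equal $1$ if $N=0$;
\item for $N\geq1$ they vanish if $\epsilon_0=\epsilon_{N+1}$, or if $\epsilon_1=\cdots=\epsilon_N$;
\item reversing the whole sequence multiplies them by $(-1)^N$;
\item exchanging $0$ and $1$ throughout does not change them;
\item for fixed endpoints they multiply by the shuffle product.
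\end{itemize}

Let $r\geq3$ be odd. The element $\zeta^\mot(r)$ is non-zero modulo products, so we may fix a linear form $\lambda_r\colon\mathcal H_r\to\Q$ which kills products and has $\lambda_r(\zeta^\mot(r))=1$. Applying $\lambda_r$ to the left factor of Brown's operator $D_r$, given in Equation 3.4 of \cite{Brown}, yields a linear map $\partial_r\colon\mathcal H_N\to\mathcal H_{N-r}$. It sends $I^\mot(\epsilon_0;\epsilon_1,\ldots,\epsilon_N;\epsilon_{N+1})$ to
\begin{multline}\label{eqn:Dr}
\sum_{p=0}^{N-r}\lambda_r\big(I^\mot(\epsilon_p;\epsilon_{p+1},\ldots,\epsilon_{p+r};\epsilon_{p+r+1})\big)\\
\times I^\mot(\epsilon_0;\epsilon_1,\ldots,\epsilon_p,\epsilon_{p+r+1},\ldots,\epsilon_N;\epsilon_{N+1})\,.
\end{multline}
The two sequences in a summand are its \emph{subsequence} and its \emph{quotient sequence}. The coaction on $\zeta^\mot(2)$ is trivial, so every $\partial_r$ kills every Eulerian element.

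Finally, Zagier's evaluation of $\zeta(\{2\}^a,3,\{2\}^b)$ \cite{Zag} holds motivically by Theorem 4.3 of \cite{Brown}. With $r=2a+2b+3$ it gives
\begin{equation}\label{eqn:zagier}
\lambda_r\big(\zeta^\mot(\{2\}^a,3,\{2\}^b)\big)=2(-1)^{a+b+1}\left[\binom{r-1}{2a+2}-(1-2^{1-r})\binom{r-1}{2b+1}\right].
\end{equation}

\section{Values with Few Blocks}\label{sec:blocks}

We prove a slightly sharper form of Theorem~\ref{thm:blocks}.

\begin{Thm}\label{thm:blockssharp}
Suppose that $\zeta^\mot(\mathbf k)$ has $d$ blocks, with $K$ distinct lengths, and that one block has length $L\geq16dK$. Then $\zeta^\mot(\mathbf k)$ is Eulerian if and only if $\mathbf k$ is one of the indices in \eqref{eqn:BBB}.
\end{Thm}

\begin{proof}[Strategy of Proof]\let\qed\relax
Each $\partial_r$ lowers the number of blocks, so in a composite of $d-1$ of them only the terms which merge two adjacent blocks survive. We view a block as a polynomial in $y$, and form a generating series in $r$. A merge then evaluates one polynomial and translates its neighbour. An Eulerian value therefore gives a linear relation among a small number of shifted powers $(y+a)^e$, and such a relation cannot involve a large exponent. The coefficient of the largest shift is the coefficient of our block word in an iterated Lie bracket. We conclude using the known list of words which occur in no Lie polynomial.
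\end{proof}

The \emph{length} of a word is its number of letters. A block word is \emph{convergent} if it neither begins nor ends with $x_1$; these are the block words of MZVs.

\begin{Def}
For odd $r\geq1$ and $1\leq\ell\leq r$ put
\[
C_r(\ell)=\begin{cases}2\binom{r-1}{\ell-1}&\text{if $\ell$ is odd,}\\[0.4ex]
2(1-2^{1-r})\binom{r-1}{\ell-1}&\text{if $\ell$ is even,}\end{cases}
\]
and put $C_r(\ell)=0$ for all other integers $\ell$. With the convention $x_j=0$ for $j\leq0$, define a linear map on words by
\[
\mu_r(x_{\ell_1}\cdots x_{\ell_d})=\sum_{i=1}^{d-1}\big(C_r(\ell_i)-C_r(\ell_{i+1})\big)\,x_{\ell_1}\cdots x_{\ell_{i-1}}\,x_{\ell_i+\ell_{i+1}-r}\,x_{\ell_{i+2}}\cdots x_{\ell_d}\,.
\]
\end{Def}

For all $\ell$ we have $C_r(\ell)=C_r(r+1-\ell)$. Hence a merged letter $x_1$ always has coefficient $0$, and $\mu_r$ preserves the span of the convergent block words. Moreover $\mu_1$ vanishes on this span, because it deletes each interior $x_1$ twice, with coefficients $2$ and $-2$.

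The next two lemmas are a dual form of Keilthy's formulas for the block-graded generators of the motivic Lie algebra and their action \cite{Kei}. We give proofs in order to fix the normalisation.

\begin{Lem}\label{lem:two}
If $r\geq3$ is odd and $i,j\geq1$ satisfy $i+j=r+2$, then
\[
\lambda_r(\Ibl(x_ix_j))=C_r(i)-C_r(i-1)\,.
\]
\end{Lem}

\begin{proof}
For $i=2a+3$ and $j=2b+2$ we have $\Ibl(x_ix_j)=(-1)^{a+b+1}\zeta^\mot(\{2\}^a,3,\{2\}^b)$. The claim is then \eqref{eqn:zagier}, since $\binom{r-1}{2b+1}=\binom{r-1}{i-2}$.

For $i=1$, shuffle $0$ with $(10)^{(r-1)/2}$ and use $I^\mot(0;0;1)=0$. This gives
\[
\Ibl(x_1x_{r+1})=-2\sum_{h=3,5,\ldots,r}\Ibl(x_hx_{r+2-h})\,.
\]
By the first case, $\lambda_r$ sends the sum to $(2^{r-1}-2)-(2^{r-1}-1)=-1$. So it sends the left hand side to $2=C_r(1)-C_r(0)$.

For even $i$ the index $j$ is odd. Reversal, together with the exchange of $0$ and $1$, gives $\Ibl(x_ix_j)=-\Ibl(x_jx_i)$. The symmetry of $C_r$ gives $C_r(j-1)-C_r(j)=C_r(i)-C_r(i-1)$.
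\end{proof}

\begin{Lem}\label{lem:leading}
Let $w$ be a block word of length $d$, and let $r\geq3$ be odd. Then
\[
\partial_r\Ibl(w)=\Ibl(\mu_rw)+\Ibl(\eta)\,,
\]
where $\eta$ is a combination of block words of length at most $d-3$. It comes from the subsequences which meet at least four blocks.
\end{Lem}

\begin{proof}
A subsequence in \eqref{eqn:Dr} has $r+2$ symbols. If it meets $t$ blocks, then the symbol changes $r+2-t$ times along it. So its endpoints differ only for even $t$, and then the quotient sequence has $d-t+1$ blocks.

Let $t=2$, with adjacent blocks of lengths $\ell$ and $\ell'$. The subsequence takes $i$ symbols from the first block and $r+2-i$ from the second, where
\[
\max(1,r+2-\ell')\leq i\leq\min(\ell,r+1)\,.
\]
For every such $i$, the quotient sequence replaces the two blocks by one of length $\ell+\ell'-r$. If $\ell+\ell'\geq r+2$, the coefficients from Lemma~\ref{lem:two} telescope to $C_r(\ell)-C_r(r+1-\ell')=C_r(\ell)-C_r(\ell')$. Otherwise there is no such $i$, and the corresponding term of $\mu_rw$ is zero too.
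\end{proof}

\begin{Not}
Identify the letter $x_\ell$ with the polynomial $y^{\ell-1}/(\ell-1)!$. The span of the words of length $d$ then becomes $\Q[y]^{\otimes d}$. For $s\in\Q$ put
\[
T_s=\sum_{r\geq1\text{ odd}}\frac{s^{r-1}}{(r-1)!}\,\mu_r\,,
\]
which is a finite sum on each word.
\end{Not}

\begin{Lem}\label{lem:killed}
Let $d\geq2$, and let $\xi$ be a combination of convergent block words of weight $N$ and length at most $d$. Let $\xi_d$ be its part of length $d$. If $\Ibl(\xi)$ is Eulerian, then
\begin{equation}\label{eqn:killed}
T_{s_{d-1}}\cdots T_{s_1}\xi_d=0\quad\text{for all }s_1,\ldots,s_{d-1}\in\Q\,.
\end{equation}
\end{Lem}

\begin{proof}
We show that $\mu_{r_{d-1}}\cdots\mu_{r_1}\xi_d=0$ for all odd $r_j\geq1$. If some $r_j=1$, this holds because all the words involved are convergent. Otherwise Lemma~\ref{lem:leading} applies. Every $\partial_r$ lowers the length, so $j$ of these operators kill $\Ibl(w)$ for every block word $w$ of length at most $j$. Hence
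\[
0=\partial_{r_{d-1}}\cdots\partial_{r_1}\Ibl(\xi)=\Ibl(\mu_{r_{d-1}}\cdots\mu_{r_1}\xi_d)\,.
\]
By homogeneity the last argument is a multiple of a single letter $x_{2j+2}$. Since $\Ibl(x_{2j+2})=(-1)^j\zeta^\mot(\{2\}^j)\neq0$, the multiple is zero.
\end{proof}

\begin{Lem}\label{lem:shift}
The operator $T_s$ sends $\varphi_1\otimes\cdots\otimes\varphi_d$ to
\begin{equation}\label{eqn:Ts}
\sum_{i=1}^{d-1}\varphi_1\otimes\cdots\otimes\varphi_{i-1}\otimes\big(B_s(\varphi_i,\varphi_{i+1})-B_s(\varphi_{i+1},\varphi_i)\big)\otimes\varphi_{i+2}\otimes\cdots\otimes\varphi_d\,,
\end{equation}
where
\begin{align*}
B_s(\varphi,\chi)={}&\varphi(s)\chi(y+s)+\varphi(-s)\chi(y-s)\\
&-\tfrac12\big(\varphi(\tfrac s2)-\varphi(-\tfrac s2)\big)\big(\chi(y+\tfrac s2)-\chi(y-\tfrac s2)\big)\,.
\end{align*}
\end{Lem}

\begin{proof}
The $k$-th derivative of $x_{\ell'}$ is $x_{\ell'-k}$. So it is enough to show that
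\[
B_s(x_\ell,\chi)=\sum_{r\geq\ell\text{ odd}}\frac{s^{r-1}}{(r-1)!}\,C_r(\ell)\,\chi^{(r-\ell)}\,.
\]
By Taylor's formula, the first two terms of $B_s(x_\ell,\chi)$ add up to
\[
2\sum_{\substack{k\geq0\\ \ell+k\text{ odd}}}\frac{s^{\ell-1+k}}{(\ell-1)!\,k!}\,\chi^{(k)}=\sum_{r\geq\ell\text{ odd}}\frac{s^{r-1}}{(r-1)!}\,2\binom{r-1}{\ell-1}\chi^{(r-\ell)}\,.
\]
For odd $\ell$ the polynomial $x_\ell$ is even, and the last term of $B_s$ vanishes. For even $\ell$ the last term is minus the sum of the first two, with $s$ replaced by $s/2$. This supplies the factor $1-2^{1-r}$.
\end{proof}

We now need to know that a short relation among real shifted powers has small exponents. Bounds of this kind are due to Garc\'ia-Marco and Koiran \cite{GK}, who derive them from the Atkinson--Sharma theorem on Birkhoff interpolation \cite{AS}. Here is a direct proof, by the usual Rolle argument, of the form we use.

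\begin{Lem}\label{lem:rolle}
Suppose that $\sum_{j=1}^Mc_j(y+a_j)^{e_j}=0$, where the $a_j$ and $c_j$ are real, the $c_j$ are non-zero, and the pairs $(a_j,e_j)$ are distinct. Then $\max e_j<2M$.
\end{Lem}

\begin{proof}
Put $E=\max e_j$, and let $n_k$ be the number of $j$ with $e_j=k$. Write $(t)_+^e$ for $t^e$ if $t>0$, and for $0$ otherwise. For $0\leq k\leq E$ define
\[
h_k(y)=\sum_{j\,:\,e_j\geq k}c_j\frac{e_j!}{(e_j-k)!}\,(y+a_j)_+^{e_j-k}\,.
\]
By the relation and its derivatives, $h_k$ has compact support. It has exactly $n_k$ jumps. For $k<E$ we have $h_k'=h_{k+1}$ away from the knots $-a_j$. As $h_E$ has a jump, no $h_k$ vanishes identically away from the knots. Let $V_k$ be the number of sign changes of $h_k$ on the complement of the knots.

Fix $k<E$. Choose $V_k+1$ points, none of them a knot, at which $h_k$ takes non-zero values of alternating signs. Add one point to the left of all knots and one to the right. On the resulting $V_k+2$ intervals, the increments of $h_k$ are non-zero and alternate in sign. If such an interval contains no jump of $h_k$, then $h_{k+1}$ has the sign of the increment on some subinterval. At most $n_k$ of the intervals contain a jump, and deleting one entry from a sequence removes at most two sign changes. Therefore
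\[
V_{k+1}\geq V_k+1-2n_k\,.
\]
Summing over $k$ gives $V_E\geq E-2(M-n_E)$. But $h_E$ is a step function with $n_E$ jumps, so $V_E\leq n_E$. Hence $E\leq2M-n_E<2M$.
\end{proof}

Let $\langle\,\cdot\,,\cdot\,\rangle$ be the bilinear form for which the words are orthonormal, and let $[P,Q]=PQ-QP$ for the concatenation product. The next lemma is the main step.

\begin{Lem}\label{lem:key}
Let $\Lambda$ be a set of $K$ positive integers, and put
\[
z(s)=\sum_{\ell\in\Lambda}\frac{s^{\ell-1}}{(\ell-1)!}\,x_\ell\,.
\]
Let $\xi_d$ be a combination of words of length $d\geq2$ in the letters $x_\ell$, $\ell\in\Lambda$, which satisfies \eqref{eqn:killed}. Let $q\geq1$, and let $L\in\Lambda$ satisfy $L\geq8qdK$. Then
\begin{equation}\label{eqn:bracket}
\big\langle\xi_d,\,[z_{d-1},[z_{d-2},\ldots,[z_1,x_L]\ldots]]\big\rangle=0
\end{equation}
for all $z_1,\ldots,z_{d-1}$ in the span of $z(2),z(4),\ldots,z(2q)$.
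\end{Lem}

\begin{proof}
By multilinearity we may take $z_j=z(s_j)$ with $s_j\in\{2,4,\ldots,2q\}$. Put $A=s_1+\cdots+s_{d-1}$. Expand \eqref{eqn:killed} by Lemma~\ref{lem:shift}, multiplying out each $B_{s_j}$ and without simplifying. In every term, step $j$ evaluates one tensor factor to a number, and translates a neighbouring factor by one of the integers $\pm s_j$, $\pm s_j/2$. At the end one of the original letters $x_\ell$ survives, translated by an integer $a$ with $|a|\leq A$. Collecting the terms according to the pair $(\ell,a)$ gives
\[
\sum_{\ell\in\Lambda}\;\sum_{a=-A}^{A}c_{\ell,a}\,\frac{(y+a)^{\ell-1}}{(\ell-1)!}=0\,.
\]
The number $M$ of non-zero coefficients satisfies
\[
2M\leq2K\big(4q(d-1)+1\big)\leq8qdK-6<L-1\,.
\]
By Lemma~\ref{lem:rolle}, $c_{L,A}=0$.

A term has $a=A$ only if the surviving letter is translated by $+s_j$ at every step $j$. The only part of $B_s(\varphi,\chi)$ which does this is $\varphi(s)\chi(y+s)$. In such a term no other letter is ever translated. So step $j$ removes an original letter $x_\ell$ adjacent to the survivor. It contributes the factor $s_j^{\ell-1}/(\ell-1)!$, with sign $+$ if $x_\ell$ is on the left and $-$ if it is on the right. The sum over all these choices is exactly the expansion of the iterated bracket. Thus $c_{L,A}$ is the left hand side of \eqref{eqn:bracket}.
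\end{proof}

The \emph{content} of a word is its multiset of letters. We use three facts about Lie polynomials over $\Q$.
\begin{enumerate}
\item[(L1)] If a content includes the letter $x$, then the Lie polynomials of that content are spanned by the brackets $[c_{d-1},\ldots,[c_1,x]\ldots]$ of letters which have that content. This follows from the Jacobi identity.
\item[(L2)] (Ree; see \cite[Theorem 3.1]{Reu}.) Among combinations of words of a given non-empty content, the orthogonal complement of the Lie polynomials is spanned by the shuffle products of two non-empty words.
\item[(L3)] (Duchamp--Thibon \cite{DT}.) A word of length at least $2$ is orthogonal to all Lie polynomials if and only if it is a power of one letter or a palindrome of even length.
\end{enumerate}
We also use that a non-zero exponential sum $\sum_{i=1}^j\gamma_i(2i)^t$ has at most $j-1$ real zeros $t$, by Rolle's theorem.

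To keep $q$ small we apply (L3) after identifying most of the letters.

\begin{Lem}\label{lem:colour}
In Lemma~\ref{lem:key}, suppose that $q\geq2$ and that $\xi_d=w$ is a single word containing $x_L$. Choose distinct $L_1,\ldots,L_{q-1}\in\Lambda$ with $L_1=L$. Give $x_{L_j}$ the colour $j$, and give all other letters the colour $q$. Then the word $\bar w$ formed by the colours of the letters of $w$ is a power of one colour or a palindrome of even length.
\end{Lem}

\begin{proof}
For $1\leq j\leq q$, choose $(\gamma_1,\ldots,\gamma_j)\neq0$ so that $x_{L_1},\ldots,x_{L_{j-1}}$ have coefficient zero in $f_j=\sum_{i=1}^j\gamma_iz(2i)$. By the bound on the zeros of exponential sums, every letter of colour at least $j$ has a non-zero coefficient in $f_j$.

Take a bracket of colours $\bar P=[c_{d-1},\ldots,[c_1,1]\ldots]$ with the content of $\bar w$, and put $P=[f_{c_{d-1}},\ldots,[f_{c_1},x_L]\ldots]$. Expand both into $2^{d-1}$ signed products, and say that the factor $f_j$ has colour $j$. A product in $P$ can pair non-trivially with $w$ only if, in every position, the colour of the factor is at most the colour of the letter of $w$. The contents agree, so the colours must then agree in every position. When they do, the pairing is a non-zero number $\kappa$ which does not depend on the product. Hence $\langle w,P\rangle=\kappa\langle\bar w,\bar P\rangle$.

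By \eqref{eqn:bracket} this vanishes. So $\bar w$ is orthogonal to all Lie polynomials by (L1), and (L3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blockssharp}]
The indices in \eqref{eqn:BBB} give Eulerian values by Theorem~\ref{thm:symins}.

Conversely, let $\zeta^\mot(\mathbf k)$ be Eulerian, with weight $N$ and block word $w$. Then $N$ is even. Since $\sum(\ell_i-1)=N+2-d$ is odd, $d$ is odd. We claim that $w=x_L^d$. This is clear for $d=1$. For $d\geq3$, Lemma~\ref{lem:killed} shows that $w$ satisfies \eqref{eqn:killed}. As $L\geq16dK$, Lemma~\ref{lem:colour} applies with $q=2$. The word $\bar w$ has odd length and contains the colour $1$, so it is a power of this colour. This proves the claim.

Finally $d(L-1)$ is odd, so $L$ is even. By \eqref{eqn:Zblock}, $\mathbf k$ is the index in \eqref{eqn:BBB} with $2m+2=L$ and $2n+1=d$.
\end{proof}

Theorem~\ref{thm:blocks} follows, because $K\leq d$ and the longest block has length at least $(\wt+2)/d$.

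For many of the values $Z^\mot$, one operator $\partial_r$ and a comparison of signs are enough, and no size hypothesis is needed.

\begin{Prop}\label{prop:positive}
Suppose that $a_0,\ldots,a_{2n}$ are not all equal. Mark the positions $i$ at which $a_i$ is minimal, and split $0,\ldots,2n$ into maximal runs of marked and of unmarked positions. If every run other than the first and the last has odd length, then $Z^\mot(a_0,\ldots,a_{2n})$ is not Eulerian. This applies whenever the minimum is attained only once, and it always applies when $n=1$.
\end{Prop}

\begin{proof}
Let $w$ be the block word in \eqref{eqn:Zblock}, let $\ell$ be its least block length, and put $r=\ell+1$. A subsequence which meets four blocks has at least $2\ell+2>r+2$ symbols, so $\eta=0$ in Lemma~\ref{lem:leading}. Also $C_r(\ell)>0$, and $C_r$ vanishes on the other block lengths. Therefore
\[
\partial_r\Ibl(w)=C_r(\ell)\sum_i\varepsilon_i\,\Ibl(w_i)\,.
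\]
Here $i$ ranges over the final positions of all runs but the last, and the signs $\varepsilon_i=\pm1$ alternate along this range. The word $w_i$ is convergent, and its only block of odd length is in position $i$.

That block has one more $0$ than $1$ when $i$ is even, and one more $1$ than $0$ when $i$ is odd. So the depth of the corresponding MZV is greater by one for odd $i$. Hence $\per\Ibl(w_i)$ is non-zero with sign $(-1)^i$, up to a sign independent of $i$. By hypothesis, successive values of $i$ differ by an odd number. So all the terms have periods of the same sign, and $\partial_r\Ibl(w)\neq0$.
\end{proof}

\section{Optimal Insertion}

Theorem~\ref{thm:optimal} is a special case of the following.

\begin{Thm}\label{thm:linear}
Let $N$ be even, and let $\xi$ be a combination of block words in $x_2,x_3,\ldots$ of weight $N$ and length at most $d$. Let $\Lambda$ be the set of all sums $\sum_{i\in J}\ell_i$, where $x_{\ell_1}\cdots x_{\ell_e}$ occurs in $\xi$ and $J\subseteq\{1,\ldots,e\}$ has odd size. Put $K=|\Lambda|$, and suppose that $N+2\geq8d^2K^2$. Then $\Ibl(\xi)$ is Eulerian if and only if $\xi\in\mathcal S+\Q\,x_{N+2}$.
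\end{Thm}

\begin{proof}
The element $\Ibl(x_{N+2})=\pm Z^\mot(N/2)$ is Eulerian. So the condition is sufficient, by Theorem~\ref{thm:HS}.

For the converse, call a word \emph{derived} if it arises from a word of $\xi$ by partitioning the positions into sets of odd size, adding up the $\ell_i$ within each set, and writing the results in any order. Derived words are convergent block words of weight $N$, with letters indexed by $\Lambda$. If $uv$ is derived, then by \eqref{eqn:diamond} the product $u\diamond v$ is the shuffle product of $u$ and $v$ plus a combination of shorter derived words.

Let $\xi'$ be a combination of derived words of length at most $e\leq d$, with $\Ibl(\xi')$ Eulerian. We show by induction on $e$ that $\xi'\in\mathcal S+\Q\,x_{N+2}$. This is clear for $e=1$.

For $e\geq2$, the part $\xi'_e$ of length $e$ satisfies the conclusion of Lemma~\ref{lem:killed}. Each of its words contains a letter $x_L$ with $L\geq(N+2)/e\geq8eK^2$. So Lemma~\ref{lem:key} applies to this $L$ with $q=K$. By the bound on the zeros of exponential sums, $z(2),\ldots,z(2K)$ are linearly independent, so their span contains every $x_\ell$ with $\ell\in\Lambda$. By (L1), $\xi'_e$ is orthogonal to all Lie polynomials.

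By (L2), $\xi'_e$ is a combination of shuffle products of non-empty words $u,v$ with $uv$ derived. Subtract from $\xi'$ the same combination of the products $u\diamond v\in\mathcal S$. By Theorem~\ref{thm:HS} this does not change $\Ibl(\xi')$. Only derived words of length less than $e$ remain, which completes the induction.
\end{proof}

The coefficient of $x_{N+2}$ is found with the next lemma. The link between $\diamond$ and the addition law of $\tanh$ is due to Keilthy \cite{Kei2}.

\begin{Lem}\label{lem:nu}
Let $\nu$ be the linear form which sends a word of length $k$ to $1/k$ if $k$ is odd, and to $0$ otherwise. Then $\nu$ vanishes on $\mathcal S$.
\end{Lem}

\begin{proof}
For words $u,v$ of lengths $i,j$, replace every word of length $k$ in $u\diamond v$ by $t^k$, and call the result $p_{i,j}$. Then $p_{i,0}=p_{0,i}=t^i$. For $i,j\geq1$, Equation \eqref{eqn:diamond} gives $p_{i,j}=t(p_{i-1,j}+p_{i,j-1})-p_{i-1,j-1}$, with the last term omitted when $i=j=1$. Hence
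\[
\sum_{i,j\geq0}p_{i,j}X^iY^j=\frac{1+XY}{1+XY-t(X+Y)}=\sum_{k\geq0}t^k\Big(\frac{X+Y}{1+XY}\Big)^k.
\]
Applying $\nu$ gives $\artanh\frac{X+Y}{1+XY}=\artanh X+\artanh Y$, which has no terms with $i,j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\xi$ be the combination of words in the statement. All its words have the same content, of size $d=2n+1$, so $K\leq4^n$. The equivalence follows from Theorem~\ref{thm:linear} and \eqref{eqn:Zblock}.

If $\xi-c\,x_{\wt+2}\in\mathcal S$, then $c=\nu(\xi)=\sum_\sigma c_\sigma/(2n+1)$ by Lemma~\ref{lem:nu}. By Theorem~\ref{thm:HS} and \eqref{eqn:Zblock}, the motivic sum equals $c\,\zeta^\mot(\{2\}^{\wt/2})$. Its period is $c\,\pi^\wt/(\wt+1)!$.
\end{proof}

Some size hypothesis is needed in Theorem~\ref{thm:linear}. By (L2), (L3) and Lemma~\ref{lem:nu}, the words $x_8$, $x_3x_3x_2$ and $x_2x_2x_4$ are independent modulo $\mathcal S$, whereas $\dim\mathcal H_6=2$.

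When the number of blocks is prime, no insertion sum is shorter than the cyclic one.

\begin{Cor}
Let $2n+1$ be prime, and let $X\subseteq S_{2n+1}$. If $\sum_{\sigma\in X}Z^\mot(a_{\sigma(0)},\ldots,a_{\sigma(2n)})$ is Eulerian for all $a_0,\ldots,a_{2n}\geq0$, then $2n+1$ divides $|X|$.
\end{Cor}

\begin{proof}
Take $a_0$ large and $a_1=\cdots=a_{2n}=0$. By Lemmas~\ref{lem:killed} and~\ref{lem:key}, with $q=K=2$, the sum of the block words is orthogonal to $[x_2,\ldots,[x_2,x_{2a_0+2}]\ldots]$. This says that
\[
\sum_{\sigma\in X}(-1)^{\sigma^{-1}(0)}\binom{2n}{\sigma^{-1}(0)}=0\,.
\]
Every summand is congruent to $1$ modulo $2n+1$.
\end{proof}

\section{Values of Small Depth}

In this section the word $x_{k_1}\cdots x_{k_d}$ stands for the index $(k_1,\ldots,k_d)$. It is \emph{convergent} if $k_d\geq2$, and we extend $\zeta^\mot$ linearly to convergent words. For odd $r\geq1$ put $E_r(k)=(-1)^{k-1}\binom{r-1}{k-1}$. For $d\geq2$ define
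\begin{multline*}
\mu'_r(x_{k_1}\cdots x_{k_d})=\delta_{k_1,r}\,x_{k_2}\cdots x_{k_d}\\
+\sum_{i=1}^{d-1}\big(E_r(k_{i+1})-E_r(k_i)\big)\,x_{k_1}\cdots x_{k_i+k_{i+1}-r}\cdots x_{k_d}\,.
\end{multline*}
This is dual to the depth-graded Ihara action described by Brown \cite{BrownDepth}. Since $E_r(k)=E_r(r+1-k)$ for $1\leq k\leq r$, it preserves convergence. On convergent words $\mu'_1=0$, because each $x_1$ is deleted twice with opposite signs.

\begin{Lem}\label{lem:depth}
Let $w$ be a convergent word of length $d\geq2$ such that $\zeta^\mot(w)$ is Eulerian. Then $\mu'_{r_{d-1}}\cdots\mu'_{r_1}w=0$ for all odd $r_j\geq1$.
\end{Lem}

\begin{proof}
The element $\mu'_{r_{d-1}}\cdots\mu'_{r_1}w$ is a multiple of $x_k$, where $k=\wt-\sum r_j$. By convergence we may assume that $k\geq2$ and that all $r_j\geq3$.

A subsequence in \eqref{eqn:Dr} with no interior $1$ contributes nothing. So each $\partial_{r_j}$ removes at least one of the $d$ interior $1$'s. If any of them removes two or more, the final contribution is zero, because an integral of positive weight with no interior $1$ vanishes. So we need only the subsequences with exactly one interior $1$. For $a+b=r-1$, the shuffle product and reversal give
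\[
\lambda_r\big(I^\mot(0;0^a10^b;1)\big)=-E_r(b+1)\,,\qquad\lambda_r\big(I^\mot(1;0^a10^b;0)\big)=E_r(a+1)\,.
\]

In the first type, $0^b$ is a complete run of zeros. Either the subsequence begins at the initial endpoint, so that $k_1=r$ and the quotient deletes $k_1$. Or $b+1=k_{i+1}$ for some $i\geq1$, and the quotient replaces $k_i,k_{i+1}$ by $k_i+k_{i+1}-r$. In the second type $a+1=k_i$ for some $i<d$, and the quotient makes the same replacement. These two merging subsequences exist exactly when $k_i+k_{i+1}-r\geq2$ and, respectively, $k_{i+1}\leq r$ or $k_i\leq r$.

The depth drops by one, which gives a further sign on passing from $I^\mot$ to $\zeta^\mot$. The resulting terms are those of $\mu'_r$. Hence
\[
0=\partial_{r_{d-1}}\cdots\partial_{r_1}\zeta^\mot(w)=\zeta^\mot(\mu'_{r_{d-1}}\cdots\mu'_{r_1}w)\,,
\]
and the claim follows from $\zeta^\mot(k)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
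The weight is even, which settles $d=1$. Let $d\geq2$, put $w=x_{k_1}\cdots x_{k_d}$ and $L=\max k_i$, and form $T'_s=\sum_{r\text{ odd}}\frac{s^{r-1}}{(r-1)!}\mu'_r$. By Lemma~\ref{lem:depth}, $T'_{s_{d-1}}\cdots T'_{s_1}w=0$.

By Taylor's formula, $T'_s(\varphi_1\otimes\cdots\otimes\varphi_d)$ is the sum of
\[
\tfrac12\big(\varphi_1(s)+\varphi_1(-s)\big)\,\varphi_2\otimes\cdots\otimes\varphi_d
\]
and the expression \eqref{eqn:Ts} with $B_s$ replaced by
\[
B'_s(\varphi,\chi)=-\tfrac12\big(\varphi(s)\chi(y-s)+\varphi(-s)\chi(y+s)\big)\,.
\]
So step $j$ translates the surviving letter by $0$ or $\pm s_j$. The count in the proof of Lemma~\ref{lem:key} is unchanged, and it gives $c_{L,-A}=0$ whenever $L\geq8qdK$. A term has total translation $-A$ only if every step acts on the survivor through $-\frac12\varphi(s_j)\chi(y-s_j)$. Thus $c_{L,-A}$ is $(-\frac12)^{d-1}$ times the left hand side of \eqref{eqn:bracket}. It follows that \eqref{eqn:bracket}, and with it the conclusion of Lemma~\ref{lem:colour}, holds for $w$. Since $K\leq d$ and $L\geq24d^2$, we may take $q=2$ or $q=3$.

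If $d$ is odd, then $q=2$ shows that $w=x_L^d$. The weight $dL$ is even, so $L$ is even.

Let $d$ be even, and suppose that $k_i\neq k_{d+1-i}$ for some $i$. Take $q=3$, and let $L_2$ be one of these two entries which differs from $L$. The two entries then have different colours, so $\bar w$ is not a palindrome. This contradicts Lemma~\ref{lem:colour}.
\end{proof}

\end{document}
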